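\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\BA}{\mathcal{B}(A_n)}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\conv}{\operatorname{ConvHull}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title[Triangulations and complete reduced forms]{Triangulations, complete reduced forms, and the quasi-classical Yang-Baxter algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\'esz\'aros showed that the reduced form of the monomial of a suitably labeled noncrossing tree in the quasi-classical Yang-Baxter algebra $\BA$ encodes a canonical triangulation of a root polytope. She also stated that every monomial has a unique reduced form. We show that this last statement holds only for $n\leq 2$, and we prove a theorem that replaces it. When the reduction rule is applied locally at a vertex, every monomial has a unique complete reduced form. This form is an explicit sum over noncrossing sets of routes, it encodes a regular flag unimodular triangulation, and it decides equality in $\BA$. We characterize the monomials for which ordinary reductions reach it. Finally, we give a basis and the Hilbert series of $\BA$, and we prove that the algebra is Koszul at $\beta=0$.
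\end{abstract}

\maketitle

\section{Introduction}
\label{sec:in}

In this paper we extend the correspondence of M\'esz\'aros \cite{M} between noncommutative reduced forms and triangulations from noncrossing trees to all monomials, and we use it to determine the structure of the underlying algebra. Kirillov's \textbf{quasi-classical Yang-Baxter algebra} $\BA$ (see \cite{K}) is the $\Z[\beta]$-algebra with generators $x_{ij}$, $1\leq i<j\leq n+1$, in which $x_{ij}$ and $x_{kl}$ commute for distinct $i,j,k,l$, and in which the two sides of
\begin{equation}\label{red}
x_{ij}x_{jk}\rightarrow x_{ik}x_{ij}+x_{jk}x_{ik}+\beta x_{ik}\qquad (i<j<k)
\end{equation}
are equal. A \textbf{monomial} is a word in the generators, taken up to these commutations. A \textbf{reduced form} of a monomial is the result of applying (\ref{red}), with commutations in between, for as long as possible.

For a graph $G$ on $[n+1]$, let $\overline G$ be its transitive closure. The \textbf{root polytope} of $G$ is $\cP(G)=\conv(0,\varepsilon_i-\varepsilon_j\mid (i,j)\in E(\overline G))$, where $\varepsilon_1,\ldots,\varepsilon_{n+1}$ are the coordinate vectors. Let $T$ be a noncrossing tree with a good edge-labeling in the sense of \cite{M}. By \cite[Theorems 1 and 2]{M}, the top degree terms in the reduced form of its monomial are the noncrossing alternating spanning trees of $\overline T$, and these trees triangulate $\cP(T)$. For a path this is the triangulation of Gelfand, Graev and Postnikov \cite{GGP}. For arbitrary monomials, \cite[Theorem 3]{M} asserts that the reduced form is unique, and this assertion is quoted in later work \cite{G,M2,M3}.

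Consider, however, the monomial $x_{12}x_{23}x_{14}x_{34}=x_{12}x_{14}x_{23}x_{34}$. One application of (\ref{red}) gives either
\begin{equation}\label{two}
\begin{gathered}
(x_{13}x_{12}+x_{23}x_{13}+\beta x_{13})\,x_{14}x_{34}\qquad\text{or}\\
x_{12}x_{14}\,(x_{24}x_{23}+x_{34}x_{24}+\beta x_{24}),
\end{gathered}
\end{equation}
and in both cases $x_{14}$ blocks any further reduction.

\begin{proposition}\label{false}
Every monomial of $\BA$ has a unique reduced form if and only if $n\leq 2$. For $n\geq 4$ even the number of terms of a reduced form can depend on the order of the reductions.
\end{proposition}

The remedy is to let the process continue. A monomial can be viewed as a multigraph with a linear order on the edges at each vertex, and we call any such object a \textbf{diagram}. Rule (\ref{red}) makes sense for a diagram as soon as $(j,k)$ immediately follows $(i,j)$ in the order at the single vertex $j$. Applying it in this sense for as long as possible gives a \textbf{complete reduced form}. A \textbf{route} of a diagram is an increasing path in which each edge precedes the next one at their common vertex. In Section \ref{sec:routes} we define when two routes cross, and we attach to each noncrossing set $F$ of routes of $D$ a diagram $D[F]$ whose edges join the endpoints of the routes. We say that $F$ is \textbf{covering} if every edge of $D$ lies on one of its routes. Our main result is the following.

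\begin{theorem}\label{main}
Every diagram $D$, and in particular every monomial, has a unique complete reduced form. If $D$ has $d$ edges, this form is
\begin{equation}\label{formula}
R(D)=\sum_F\beta^{\,d-|F|}\,D[F],
\end{equation}
where $F$ runs over the covering noncrossing sets of routes of $D$. Two polynomials in the $x_{ij}$ are equal in $\BA$ if and only if they have the same image under the $\Z[\beta]$-linear extension of $R$.
\end{theorem}

The terms of (\ref{formula}) are the interior faces of a triangulation. Let $\chi_p\in\R^{E(D)}$ be the indicator vector of a route $p$. Define the \textbf{route polytope} $\cQ(D)$ to be the convex hull of $0$ and all the $\chi_p$, and put $\sigma(F)=\conv(0,\chi_p\mid p\in F)$.

\begin{theorem}\label{tri}
Let $D$ be a diagram with $d$ edges. The polytopes $\sigma(F)$, for $F$ noncrossing, are simplices, and with their faces they form a regular flag unimodular triangulation of $\cQ(D)$. If $f_k$ is the number of summands in (\ref{formula}) with $|F|=k$, then the Ehrhart polynomial and the volume of $\cQ(D)$ are
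$$L_{\cQ(D)}(t)=\sum_{k=0}^d(-1)^{d-k}f_k\binom{t+k}{k},\qquad \operatorname{vol}\cQ(D)=\frac{f_d}{d!}.$$
\end{theorem}

Theorems \ref{main} and \ref{tri} make no assumption on cycles, crossings, multiple edges or labels. In Section \ref{sec:tri} we deduce an explicit unimodular triangulation of $\cP(G)$ for every graph $G$.

Next we determine exactly when ordinary reductions suffice. A closed walk in a diagram is \textbf{winding} if, each time it passes through a vertex $v$, either it leaves along an edge which is later at $v$ than the edge along which it arrived, or it arrives from a larger vertex and leaves for a smaller one.

\begin{theorem}\label{wind}
The following are equivalent for a monomial $m$.
\begin{enumerate}
\item[(a)] The diagram of $m$ has no winding walk.
\item[(b)] Every diagram occurring in $R(m)$ is a monomial.
\item[(c)] Some reduced form of $m$ is a complete reduced form.
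\item[(d)] Every reduced form of $m$ equals $R(m)$.
\end{enumerate}
\end{theorem}

Condition (a) holds for all forests with arbitrary labels, and for monomials with cycles such as $x_{13}x_{12}x_{34}x_{24}$.

By (\ref{two}), the monomials to which (\ref{red}) cannot be applied are linearly dependent in $\BA$ when $n\geq3$, so a different basis is needed. A \textbf{star forest} is a graph obtained from a set partition of $[n+1]$ by joining the least element of each block to the other elements of that block. We identify it with its edge set $\tau$, and we let $\Delta_\tau$ be the product of the $x_{ij}$, $(i,j)\in\tau$, in order of decreasing $j$. A sequence $\tau_1,\ldots,\tau_r$ of nonempty star forests, $r\geq0$, is \textbf{normal} if the following holds for all $t<r$ and $(i,j)\in\tau_{t+1}$: either $j$ is not isolated in $\tau_t$, or the component of $i$ in $\tau_t$ has a vertex strictly between $i$ and $j$.

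\begin{theorem}\label{basis}
The monomials $\Delta_{\tau_1}\cdots\Delta_{\tau_r}$, for normal sequences $\tau_1,\ldots,\tau_r$, form a $\Z[\beta]$-basis of $\BA$. Over any field, the algebra obtained by setting $\beta=0$ is Koszul of global dimension $n$, and its Hilbert series is
$$\Big(\sum_{k=0}^n(-1)^kS(n+1,n+1-k)\,t^k\Big)^{-1},$$
where $S$ denotes the Stirling numbers of the second kind.
\end{theorem}

We now describe the closest earlier work. Suppose that at each vertex the incoming edges precede the outgoing ones. Then our noncrossing relation is, up to conventions, the coherence of routes introduced by Danilov, Karzanov and Koshevoy \cite{DKK}, and Theorem \ref{tri} is a projected form of their triangulation of a flow polytope. Those triangulations were obtained from particular orders of commutative reductions in \cite{M2} and \cite{MMS}, and they have been generalized to gentle algebras and beyond \cite{PPP,B1,B2}. Our Decomposition Lemma and height function adapt this method. What is new is its identification with noncommutative reduction in an arbitrary order, the injectivity of $R$, and Theorems \ref{wind} and \ref{basis}. In the commutative quotient of $\BA$, reduced forms become unique after the substitution $x_{ij}\mapsto t_i$ \cite{G,MS}, and a basis was found by Grinberg \cite{G}. The series in Theorem \ref{basis} also occurs in \cite{BEER}, for a different algebra defined by the six-term classical Yang-Baxter relations. The normal form and the resolution in Section \ref{sec:basis} follow patterns from the theory of partially commutative and Garside monoids \cite{CF,DL}.

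Section \ref{sec:diag} introduces reductions on diagrams and proves Proposition \ref{false}. Section \ref{sec:routes} contains the Decomposition Lemma, from which we derive formula (\ref{formula}) in Section \ref{sec:unique} and the triangulations in Section \ref{sec:tri}. Theorem \ref{wind} is proved in Section \ref{sec:wind}. In Section \ref{sec:basis} we prove Theorem \ref{basis} and the last assertion of Theorem \ref{main}.

\section{Reductions in terms of diagrams}
\label{sec:diag}

A diagram $D$ is a finite loopless multigraph on $[n+1]$ together with a linear order $<_v$ on the edges at each vertex $v$. Diagrams that differ only in the names of their edges are identified. An edge $(i,j)$, $i<j$, has \textbf{tail} $i$ and \textbf{head} $j$. It is an out-edge at $i$ and an in-edge at $j$.

A word in the $x_{ij}$ gives a diagram with one edge for each letter, ordered at each vertex from left to right. Commutations do not change this diagram. A diagram arises from a word exactly when the union of the relations $<_v$ has no directed cycle, and the words giving it are then the linear extensions of the partial order that these relations generate. Any two linear extensions are connected by swaps of adjacent incomparable edges, and incomparable edges are disjoint. We may therefore identify monomials with their diagrams.

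A \textbf{corner} of $D$ is a pair of edges $a=(i,j)$, $b=(j,k)$ such that $b$ immediately follows $a$ at $j$. Thus $D$ is cornerless exactly when the out-edges precede the in-edges at every vertex.

The \textbf{reduction rule for diagrams} replaces $D$ by $D_1+D_2+\beta D_3$. Here $c=(i,k)$ is a new edge, and the consecutive entries in the first row below are replaced in place by those in the other rows:
\begin{equation}\label{local}
\begin{array}{c|ccc}
 & \text{at } i & \text{at } j & \text{at } k\\ \hline
D & a & a,b & b\\
D_1 & c,a & a & c\\
D_2 & c & b & b,c\\
D_3 & c & \text{nothing} & c
\end{array}
\end{equation}
If $a$ and $b$ are adjacent letters of a word, this is (\ref{red}). Passing from $D$ to $D_s$ either lowers the number of edges, or preserves it and increases the total length $\sum(j-i)$ of the edges. Hence every sequence of reductions terminates. It ends in a $\Z[\beta]$-linear combination of cornerless diagrams, which is what we call a complete reduced form.

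\begin{proof}[Proof of Proposition \ref{false}]
For $n\leq2$ there are no commutations, and the only possible left side of (\ref{red}) is $x_{12}x_{23}$. This word does not overlap itself, so uniqueness follows from the diamond lemma \cite{Be}.

Let $n\geq3$. In each term of the first polynomial in (\ref{two}) the only corner is $x_{13},x_{34}$. In each term of the second it is $x_{12},x_{24}$. The letter $x_{14}$ stands between the two letters of the corner and commutes with neither. So both polynomials are reduced forms, and they differ because only the first involves $x_{13}$.

For $n\geq4$ take $m=x_{12}x_{23}x_{34}x_{15}x_{45}$. Reducing the first three letters gives $g\,x_{15}x_{45}$, where
\begin{align*}
g={}&x_{14}x_{13}x_{12}+x_{14}x_{23}x_{13}+x_{24}x_{14}x_{23}+x_{34}x_{14}x_{12}+x_{34}x_{24}x_{14}\\
&+\beta(x_{14}x_{12}+x_{14}x_{13}+x_{14}x_{23}+x_{24}x_{14}+x_{34}x_{14})+\beta^2x_{14}.
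\end{align*}
If instead we first commute $x_{34}$ with $x_{15}$, we can obtain
$$(x_{13}x_{12}+x_{23}x_{13}+\beta x_{13})\,x_{15}\,(x_{35}x_{34}+x_{45}x_{35}+\beta x_{35}).$$
The only corners are $x_{14},x_{45}$ in the first case and $x_{13},x_{35}$ in the second, and $x_{15}$ blocks them. These reduced forms have $11$ and $9$ terms.
\end{proof}

\begin{remark}
The Gr\"obner basis argument in \cite[Section 10]{M} checks overlaps of two left sides of (\ref{red}) within one word. In $x_{12}x_{23}x_{14}x_{34}$ each of the two left sides is a factor of a word representing the monomial, but no such word has both as factors. Ambiguities of this kind are not covered by that check. The results of \cite{M} on trees are not affected.
\end{remark}

\section{Noncrossing routes}
\label{sec:routes}

Fix a diagram $D$ with edge set $E$, and adjoin a least element $-\infty$ and a greatest element $+\infty$ to each order $<_v$. A route is a sequence of edges $e_t=(v_{t-1},v_t)$, $1\leq t\leq r$, with $r\geq1$, $v_0<\cdots<v_r$, and $e_t<_{v_t}e_{t+1}$ for $t<r$. For a vertex $v$ of a route $p$, let $\inn_v(p)$ and $\out_v(p)$ be the edges by which $p$ enters and leaves $v$. We put $\inn_v(p)=-\infty$ at the first vertex and $\out_v(p)=+\infty$ at the last.

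A \textbf{common piece} of routes $p$ and $q$ is a connected component of their intersection. It is a path from some $u$ to some $v\geq u$. The routes \textbf{cross} at this piece if, possibly after exchanging $p$ and $q$,
\begin{equation}\label{cross}
\inn_u(p)<_u\inn_u(q)\quad\text{and}\quad\out_v(p)<_v\out_v(q),
\end{equation}
and, in the case $u=v$, also $\inn_v(q)<_v\out_v(p)$. A set or multiset of routes is \textbf{noncrossing} if no two of its members cross at any common piece. For $D=x_{12}x_{23}\cdots x_{n,n+1}$, the routes from $i$ to $k$ and from $j$ to $l$, where $i\leq j$, cross exactly when $i<j\leq k<l$. So in this case the noncrossing sets are the noncrossing alternating graphs.

For an edge $e$ of $p$, let $p_e^+$ be the list of the edges of $p$ after $e$, followed by $+\infty$. Let $p_e^-$ be the list of the edges before $e$, read backwards and followed by $-\infty$. We compare such lists lexicographically; the first entries in which they differ belong to the same order $<_v$. Two routes through $e$ cross at the piece containing $e$ exactly when $p_e^-<q_e^-$ and $p_e^+<q_e^+$, or both inequalities are reversed.

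For a noncrossing set $F$, the diagram $D[F]$ has one edge for each $p\in F$, joining the first and last vertices of $p$. At a vertex $v$, the routes starting at $v$ come first, ordered by their first edge $e$ and then by increasing $p_e^+$. They are followed by the routes ending at $v$, ordered by their last edge $e$ and then by increasing $p_e^-$. For example, if $D=x_{12}x_{23}$ has edges $a,b$, then the covering noncrossing sets are $\{ab,a\}$, $\{b,ab\}$ and $\{ab\}$. Their diagrams are $x_{13}x_{12}$, $x_{23}x_{13}$ and $x_{13}$.

The \textbf{drawing} of a vector $w\in\Z_{\geq0}^E$ is constructed as follows. Replace each edge $e$ by $w_e$ strands, which appear in the order $1,\ldots,w_e$ at the head and in the order $w_e,\ldots,1$ at the tail. At each vertex, read incoming strands as opening parentheses and outgoing strands as closing parentheses, and match them in the usual way. Gluing matched strands produces a multiset $M(w)$ of routes whose indicator vectors add up to $w$.

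Represent the matching at a vertex by arcs, also joining each unmatched closing parenthesis to $-\infty$ and each unmatched opening parenthesis to $+\infty$. Then no two arcs $(s,t)$ and $(s',t')$ cross in the sense that $s<s'<t<t'$. The usual matching is the only partial matching of opening parentheses to later closing ones with this property. Indeed, the property forces an opening parenthesis followed immediately by a closing one to be matched with it, and one deletes this pair and continues.

\begin{lemma}\label{dec} \textbf{(Decomposition Lemma)}
For $w\in\Z_{\geq0}^E$, the multiset $M(w)$ is the unique noncrossing multiset of routes whose indicator vectors add up to $w$. If $M(w)$ is a set $F$, then the unmatched strands at each vertex occur in the same order as the corresponding edges of $D[F]$.
\end{lemma}

\begin{proof}
Suppose that $p,q\in M(w)$ pass through $e$ and that $p$ uses the strand with the smaller number. At the head of $e$, the arc of $q$ is nested inside that of $p$. Thus $p$ leaves this vertex weakly later than $q$, and if they leave along the same edge, then $p$ again has the smaller number. Repeating this argument, and arguing in the same way backwards from the tail of $e$, we get
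\begin{equation}\label{nest}
p_e^+\geq q_e^+\quad\text{and}\quad p_e^-\leq q_e^-.
\end{equation}
So $p$ and $q$ do not cross at a piece containing an edge. A crossing at a one-vertex piece would be a crossing of arcs. Hence $M(w)$ is noncrossing. The statement about the order follows from (\ref{nest}) and from the fact that unmatched closing parentheses precede unmatched opening ones.

Conversely, let $M$ be a noncrossing multiset with sum $w$, and number its members. For each $e$, sort the members through $e$ by increasing $p_e^-$, then by decreasing $p_e^+$, then by their numbers. Assign them to the strands $1,\ldots,w_e$ in this order. Since $M$ is noncrossing, (\ref{nest}) holds whenever $p$ precedes $q$.

Each member through a vertex $v$ now defines an arc at $v$. Consider two of them. If they share no edge at $v$, then $\{v\}$ is a common piece, so their arcs do not cross. If they share exactly one edge at $v$, their arcs are nested by (\ref{nest}). If they share two edges at $v$, they are sorted in the same way on both, and again their arcs are nested. The arcs therefore form the usual matching, and $M=M(w)$.
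\end{proof}

\section{Uniqueness of the complete reduced form}
\label{sec:unique}

In this section we take (\ref{formula}) as the definition of $R(D)$, and we show that it is invariant under reductions.

\begin{lemma}\label{inv} \textbf{(Invariance Lemma)}
If $D_1,D_2,D_3$ are obtained from $D$ by (\ref{local}), then $R(D)=R(D_1)+R(D_2)+\beta R(D_3)$.
\end{lemma}

\begin{proof}
By Lemma \ref{dec}, covering noncrossing sets correspond bijectively to the positive integer vectors $w$ for which $M(w)$ has no repeated route.

Given a positive integer vector $w$ on $D$, let $s=1$, $2$ or $3$ according as $w_a>w_b$, $w_a<w_b$ or $w_a=w_b$. Put $\mu=\min(w_a,w_b)$. Define $w'$ on $D_s$ by giving $c$ the value $\mu$, giving the surviving edge among $a,b$ (if any) the value $|w_a-w_b|$, and keeping all other values. This is a bijection from the positive integer vectors on $D$ to the disjoint union of those on $D_1$, $D_2$ and $D_3$.

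In the drawing of $w$, strand $w_a-\mu+t$ of $a$ is matched at $j$ with strand $w_b-\mu+t$ of $b$, for $1\leq t\leq\mu$. Fuse these two into strand $t$ of $c$. At $i$ the fused strands appear in the order $\mu,\ldots,1$, directly before the remaining strands of $a$. At $k$ they appear in the order $1,\ldots,\mu$, directly after the remaining strands of $b$. By (\ref{local}), the result is the drawing of $w'$, and all other matched pairs are unchanged.

Thus $M(w)$ is obtained from $M(w')$ by substituting $ab$ for $c$, and the unmatched strands occur in the same order in both drawings. The substitution induces an injective linear map on indicator vectors, so $M(w)$ is a set $F$ exactly when $M(w')$ is a set $F'$. In that case $D[F]=D_s[F']$ by Lemma \ref{dec}. The powers of $\beta$ agree, since $D_1$ and $D_2$ have $d$ edges and $D_3$ has $d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, first part]
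If $D$ is cornerless, its routes are its edges and no two of them cross, so $R(D)=D$. Now let $D$ be arbitrary and let $g$ be a complete reduced form of $D$. Then $g=R(g)$, and $R(g)=R(D)$ by Lemma \ref{inv}.
\end{proof}

Lemma \ref{inv} also shows that $R$ vanishes on the product of a defining relation with arbitrary monomials on both sides. Hence $R$ is a well-defined $\Z[\beta]$-linear map on $\BA$. We prove that it is injective in Section \ref{sec:basis}.

\section{Triangulations of route polytopes and root polytopes}
\label{sec:tri}

For $w\in\R_{\geq0}^E$ define
$$\rho(w)=\sum_{v=1}^{n+1}\ \max_J\Big(\sum_{e\in J\text{ out-edge}}w_e-\sum_{e\in J\text{ in-edge}}w_e\Big),$$
where $J$ runs over the initial segments of the edges at $v$, including the empty one. This function is continuous, convex and positively homogeneous. For integer $w$ it counts the unmatched closing parentheses, so $\rho(w)=|M(w)|$.

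\begin{proof}[Proof of Theorem \ref{tri}]
For a noncrossing set $F$, let $\cC(F)$ be the cone generated by the $\chi_p$, $p\in F$. Clearing denominators in Lemma \ref{dec}, we see that each rational $w\geq0$ is a nonnegative rational combination of pairwise noncrossing routes in exactly one way, and that the coefficients are integers if $w$ is an integer vector. So the cones $\cC(F)$ are simplicial and unimodular. Since rational points are dense in rational cones, these cones cover $\R^E_{\geq0}$ and satisfy $\cC(F)\cap\cC(F')=\cC(F\cap F')$. On $\cC(F)$ the function $\rho$ is the sum of the coefficients. The simplices $\sigma(F)$ therefore triangulate the convex set $\{w\geq0\mid\rho(w)\leq1\}$. Every single route is a noncrossing set, so
\begin{equation}\label{ineq}
\cQ(D)=\{w\geq0\mid\rho(w)\leq1\}.
\end{equation}
The triangulation is flag because crossing is a condition on pairs.

For regularity, identify the elements of each extended order $<_v$ with $0,1,2,\ldots$, so that $-\infty$ becomes $0$. For small $\delta>0$, give the origin height $0$ and give $\chi_p$ the height
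$$h(p)=\sum_{u'\leq v'}\delta^{\,v'-u'}\inn_{u'}(p)\out_{v'}(p),$$
where $u'$ and $v'$ run over the vertices of $p$. Suppose that $p$ and $q$ cross as in (\ref{cross}). Let $p'$ follow $p$ up to $v$ and then $q$, and let $q'$ follow $q$ up to $v$ and then $p$. These are routes, except that $p'$ may be the single vertex $v$, in which case $\chi_{p'}=0$ and the formula gives $h(p')=0$. We have $\chi_p+\chi_q=\chi_{p'}+\chi_{q'}$. In $h(p)+h(q)-h(p')-h(q')$ all terms with $u'>u$ or $v'<v$ cancel. What remains is
$$\delta^{\,v-u}\big(\inn_u(q)-\inn_u(p)\big)\big(\out_v(q)-\out_v(p)\big)+O(\delta^{\,v-u+1})>0.$$
Hence, among the convex combinations of $0$ and the $\chi_p$ that represent a given point, one of least height involves no crossing pair. It must be the combination given by our triangulation, which is therefore regular.

By (\ref{ineq}), the interior lattice points of $t\cQ(D)$ are the positive integer combinations of covering noncrossing sets with coefficient sum less than $t$. There are $\sum_kf_k\binom{t-1}{k}$ of them. Ehrhart-Macdonald reciprocity \cite[Theorem 4.1]{BR} says that this polynomial is $(-1)^dL_{\cQ(D)}(-t)$. This gives the formula for $L_{\cQ(D)}$, whose leading coefficient is the volume.
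\end{proof}

We turn to root polytopes. Let $G$ be any graph on $[n+1]$, with its edges numbered. Choose a diagram $D$ on $G$ in which the in-edges precede the out-edges at every vertex; for instance, multiply the $x_{ij}$ in order of increasing $i$. Every increasing path of $G$ is then a route. Call a set of edges \textbf{unbroken} if there is no cycle of $G$ for which it contains all edges that point around the cycle in the same direction as the lowest-numbered edge of the cycle. Let $\pi:\R^E\to\R^{n+1}$ be the linear map sending the edge $(i,j)$ to $\varepsilon_i-\varepsilon_j$.

\begin{theorem}\label{root}
The simplices $\pi(\sigma(F))$, where $F$ runs over the noncrossing sets whose routes together use an unbroken set of edges, form with their faces a unimodular triangulation of $\cP(G)$. If $g_k$ of these sets have $k$ routes, then $L_{\cP(G)}(t)=\sum_kg_k\binom tk$.
\end{theorem}

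\begin{proof}
We have $\pi(\cQ(D))=\cP(G)$. By the choice of $D$, we also have $\rho(w)=\sum_v\max(0,\pi(w)_v)$. So for $z\in\cP(G)$ the whole fiber $\{w\geq0\mid\pi(w)=z\}$ lies in $\cQ(D)$, by (\ref{ineq}). This fiber is compact and has a lexicographically least point.

We claim that $w$ is least in its fiber exactly when its support is unbroken. If a cycle shows that the support is not unbroken, then subtracting a small multiple of its signed indicator vector gives a smaller point. Conversely, let $w'$ be a smaller point of the fiber. Then $w-w'$ is a circulation whose first nonzero coordinate, say at $e$, is positive. The edge $e$ lies on a cycle on which $w-w'$ is positive at the edges directed like $e$ and negative at the others. Now $e$ is the lowest-numbered edge of this cycle, and all edges directed like $e$ lie in the support of $w$. This proves the claim.

Subsets of unbroken sets are unbroken. So the chosen simplices $\sigma(F)$ and their faces form a subcomplex which $\pi$ maps bijectively onto $\cP(G)$. An unbroken set is a forest, and the roots belonging to a forest are a basis for the lattice points in their span. Thus $\pi$ preserves unimodularity. Finally, a set of $k$ routes has $\binom tk$ positive integer combinations with coefficient sum at most $t$.
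\end{proof}

\begin{remark}
If $G$ is a tree, every set of edges is unbroken and $\pi$ identifies $\cQ(D)$ with $\cP(G)$. If $D$ is a good tree, the reduced form found in \cite[Theorem 2]{M} has no corners and so equals $R(D)$. In that case Theorem \ref{root} gives the canonical triangulation of \cite[Theorem 1]{M}.
\end{remark}

\section{Winding walks and ordinary reduced forms}
\label{sec:wind}

A walk makes the \textbf{turn} $(e,f)$ at $v$ if it arrives at $v$ along $e$ and leaves along $f$. The turn is \textbf{allowed} if $e<_vf$, or if $e$ is an out-edge and $f$ is an in-edge at $v$. A winding walk is a nonempty closed walk all of whose turns, taken cyclically, are allowed. A turn $(e,e)$ is never allowed, so a forest has no winding walk. We write $e\up$ for the traversal of $e$ from tail to head, and $e\dn$ for the opposite one. Testing for a winding walk amounts to testing for a cycle in a directed graph on the $2d$ traversals.

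\begin{lemma}\label{cyc}
A diagram which is not a monomial has a winding walk. For cornerless diagrams the converse also holds.
\end{lemma}

\begin{proof}
Take a shortest cycle $e_1<_{v_1}e_2<_{v_2}\cdots<_{v_r}e_1$. Cyclically consecutive vertices $v_{t-1}$ and $v_t$ are distinct, since each $<_v$ is a linear order. So $e_t$ joins them, and we have a winding walk. In a cornerless diagram every allowed turn $(e,f)$ at $v$ has $e<_vf$, so a winding walk gives a directed cycle of these relations.
\end{proof}

\begin{lemma}\label{winding} \textbf{(Winding Lemma)}
In the situation of (\ref{local}), $D$ has a winding walk if and only if at least one of $D_1,D_2,D_3$ has one.
\end{lemma}

\begin{proof}
Since $D_3$ is obtained from $D_1$ by deleting $a$, we may ignore it. Reversing the numbering of the vertices, all the orders $<_v$, and the direction of all walks preserves allowed turns. This symmetry exchanges $a$ with $b$ and $D_1$ with $D_2$.

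Take a winding walk in $D_1$. Replace each consecutive pair $c\dn\,a\up$ by $b\dn$, every other $c\dn$ by $b\dn\,a\dn$, and every $c\up$ by $a\up\,b\up$. We check the turns of the resulting closed walk in $D$. At $k$, the edge $b$ has taken the place of $c$. At $i$, the turn $(c,a)$ has been removed and $(a,c)$ was not allowed. Every other turn at $i$ involves at most one of $a,c$, and these two out-edges compare in the same way with all other edges. At $j$, the new turns $(a,b)$ and $(b,a)$ are allowed, and some turns $(a,f)$ have become $(b,f)$. For these we had $a<_jf$, because $a$ is an in-edge, and so $b<_jf$. Thus $D$ has a winding walk. By symmetry the same conclusion holds if we start in $D_2$.

Conversely, take a shortest winding walk in $D$. Say that a turn at $j$ is of the first kind if it is $(f,b)$ or $(b,f)$ with $f<_ja$, and of the second kind if it is $(a,g)$ or $(g,a)$ with $b<_jg$. Suppose that both kinds occur. The part of the walk from a turn of the second kind to a turn of the first kind is a shorter closed walk. It closes up with one of the turns $(f,g)$, $(f,a)$, $(b,g)$, $(b,a)$. All four are allowed, which contradicts minimality.

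By symmetry we may assume that there is no turn of the first kind. Then each $b\up$ is preceded by $a\up$, and each $b\dn$ is followed either by $a\dn$ or by an edge $g$ with $b<_jg$. Replace each $a\up\,b\up$ by $c\up$, each $b\dn\,a\dn$ by $c\dn$, and every other $b\dn$ by $c\dn\,a\up$. The new turns $(c,a)$ at $i$ and $(a,g)$ at $j$ are allowed in $D_1$, and the other turns remain allowed as before. So $D_1$ has a winding walk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wind}]
Reductions involve no cancellation. By Lemma \ref{winding}, $m$ has a winding walk exactly when some diagram in $R(m)$ has one. Lemma \ref{cyc} now shows that (a) and (b) are equivalent. Clearly (d) implies (c), and (c) implies (b) by the uniqueness of the complete reduced form.

Assume (a). By Lemma \ref{winding}, no monomial $D$ arising in a reduction of $m$ has a winding walk. We show that every corner $a,b$ of such a monomial can be reduced by (\ref{red}). This implies that every reduced form of $m$ is complete, which gives (d).

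If $b$ covers $a$ in the partial order of $D$, then they are adjacent in some linear extension, and we are done. Otherwise there is a chain $a=e_0,e_1,\ldots,e_r=b$ with $r\geq2$ in which each edge immediately follows the previous one at some vertex. Since $a$ and $b$ are consecutive at $j$, the first step takes place at $i$ and the last at $k$. Then $c,e_1,\ldots,e_{r-1},c$ is a directed cycle of order relations in $D_3$. By Lemmas \ref{cyc} and \ref{winding}, $D$ has a winding walk, a contradiction.
\end{proof}

\begin{remark}
A monomial with a winding walk may still have a unique reduced form, which is then not complete. An example is $x_{12}x_{13}x_{23}$, to which (\ref{red}) does not apply. We do not characterize such monomials.
\end{remark}

\section{A basis and the Hilbert series}
\label{sec:basis}

Give an edge $(i,j)$ the \textbf{weight} $n+2-j$, and give a diagram the sum of the weights of its edges. In (\ref{local}), $D_1$ has the same weight as $D$, while $D_2$ and $D_3$ have smaller weight. Hence
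\begin{equation}\label{lead}
R(D)=\lambda(D)+(\text{terms of smaller weight}),
\end{equation}
where $\lambda(D)$ is the cornerless diagram reached by always passing to $D_1$. By the uniqueness of $R(D)$, it does not depend on the corners chosen.

Let $H$ be the monoid with generators $x_{ij}$ and relations
\begin{equation}\label{monoid}
x_{ij}x_{jk}=x_{ik}x_{ij}\ \ (i<j<k),\qquad x_{ij}x_{kl}=x_{kl}x_{ij}\ \ (i,j,k,l\text{ distinct}).
\end{equation}
Words that are equal in $H$ have the same length, the same weight and the same image under $\lambda$. The main step is to show that $\lambda$ is injective on $H$.

For a generator $x$ and a diagram $D$, let $xD$ be obtained by adding the edge $x$ in first position at both of its ends. Corners of $D$ remain corners of $xD$, so $\lambda(xD)=\lambda(x\lambda(D))$. For a cornerless diagram $X$ write $x\cdot X=\lambda(xX)$, and call the ordered list of out-edges at $v$ \textbf{pile} $v$. Let $a$ be the new edge of $x_{ij}X$. Reducing $a$ against the edges of pile $j$ one after another, we see that $x_{ij}\cdot X$ is obtained as follows. Pile $i$ becomes
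$$(\text{old pile }j),\ a,\ (\text{old pile }i),$$
pile $j$ becomes empty, and $a$ is the first in-edge at $j$. The moved edges keep their heads and their positions there.

Consequently a cornerless diagram $X$ has the form $x_{ij}\cdot X'$ if and only if
\begin{enumerate}
\item[(i)] pile $j$ is empty,
\item[(ii)] $j$ has an in-edge, and its first in-edge $a$ lies in pile $i$, and
\item[(iii)] every edge before $a$ in pile $i$ has head greater than $j$.
\end{enumerate}
In this case we call $x_{ij}$ \textbf{removable} from $X$. The diagram $X'$ is then unique: delete $a$ and move the edges before it to pile $j$. Let $I(X)$ be the set of removable generators, viewed as edges. They have distinct heads by (ii), and no head is a tail by (i) and (ii). So $I(X)$ and all its subsets are star forests.

\begin{lemma}\label{exchange}
Let $x$ and $y$ be distinct elements of $I(X)$, and write $X=y\cdot Y$.
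\begin{enumerate}
\item If $x$ and $y$ are disjoint, then $x\in I(Y)$.
\item If $y=x_{ik}$ and $x=x_{ij}$ with $j<k$, then $x_{ij}\in I(Y)$.
\item If $y=x_{ij}$ and $x=x_{ik}$ with $j<k$, then $x_{jk}\in I(Y)$.
\end{enumerate}
In particular, one of the relations (\ref{monoid}) has the form $yx'=xy'$ with $x'\in I(Y)$.
\end{lemma}

\begin{proof}
In case (1), removing $y$ changes neither of the piles involved in the conditions for $x$, nor the first in-edge at the head of $x$. In the other two cases let $a$ and $c$ be the first in-edges at $j$ and $k$. By (iii), pile $i$ has the form $U,c,V,a,W$, where the heads in $U$ exceed $k$ and the heads in $V$ exceed $j$. Piles $j$ and $k$ are empty. After removing $x_{ik}$, pile $i$ is $V,a,W$ and pile $j$ is still empty, which gives (2). After removing $x_{ij}$, pile $j$ is $U,c,V$ and pile $k$ is still empty, which gives (3). The three cases are exhaustive because $I(X)$ is a star forest.
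\end{proof}

\begin{lemma}\label{inj}
For $h\in H$, the set $I(h):=I(\lambda(h))$ consists of the generators $x$ with $h\in xH$. The map $\lambda$ is injective on $H$, and $H$ is left cancellative.
\end{lemma}

\begin{proof}
If $h=xh'$, then $\lambda(h)=x\cdot\lambda(h')$, so $x\in I(h)$. We prove the converse by induction on the length of $h$. Let $x\in I(h)$. Then $h\neq1$, so $h=yh'$ for a generator $y$. If $y\neq x$, Lemma \ref{exchange} gives a relation $yx'=xy'$ with $x'\in I(h')$. By induction $h'\in x'H$, and so $h\in yx'H\subseteq xH$.

Now suppose that $\lambda(h_1)=\lambda(h_2)$. The two elements have the same length, since $\lambda$ preserves the number of edges. If $h_1=xh_1'$, then $h_2=xh_2'$ for some $h_2'$ by the first part. Removal of $x$ is unique, so $\lambda(h_1')=\lambda(h_2')$, and $h_1'=h_2'$ by induction. Thus $\lambda$ is injective. In the same way $xh=xh'$ implies $\lambda(h)=\lambda(h')$, and hence $h=h'$.
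\end{proof}

\begin{proposition}\label{reps}
Choose a word $m_h$ representing each $h\in H$. The $m_h$ form a $\Z[\beta]$-basis of $\BA$, and $R$ is injective on $\BA$.
\end{proposition}

\begin{proof}
Two words which are equal in $H$ differ in $\BA$ by a combination of words of smaller weight. By induction on the weight, the $m_h$ span $\BA$. Consider a nontrivial combination $g=\sum c_hm_h$, and choose $h$ of greatest weight with $c_h\neq0$. By (\ref{lead}) and Lemma \ref{inj}, the coefficient of $\lambda(h)$ in $R(g)$ is $c_h$. So $R(g)\neq0$, which proves both assertions.
\end{proof}

This completes the proof of Theorem \ref{main}. It remains to list and count the elements of $H$.

\begin{lemma}\label{normal}
For a star forest $\tau$, we have $\tau\subseteq I(h)$ if and only if $h\in\Delta_\tau H$. Every $h\in H$ equals $\Delta_{\tau_1}\cdots\Delta_{\tau_r}$ for exactly one normal sequence.
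\end{lemma}

\begin{proof}
Let $\tau\subseteq I(h)$. After we remove the edge of $\tau$ with the largest head, its other edges remain removable by Lemma \ref{exchange}(1) and (2). By induction $h\in\Delta_\tau H$. Conversely, each factor to the left of $x_{ij}$ in $\Delta_\tau$ is either disjoint from it or equal to some $x_{ik}$ with $k>j$. So the relations (\ref{monoid}) bring $x_{ij}$ to the front, and $x_{ij}\in I(h)$ for all $h\in\Delta_\tau H$.

An edge $(i_0,j)$ can be added to $\tau$ to give a larger star forest $\tau'$ exactly when $j$ is isolated and $i_0<j$ is the least vertex of its component. Let $i$ be the largest vertex below $j$ in that component. We claim that
$$\Delta_{\tau'}=\Delta_\tau x_{ij}\quad\text{in }H.$$
Factors from different components commute, so we need only consider the component of $i_0$. If $i=i_0$, the claim is immediate. Otherwise $x_{ij}$ commutes with the factors $x_{i_0k}$ for $k<i$, and $x_{i_0i}x_{ij}=x_{i_0j}x_{i_0i}$ proves the claim.

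The pairs $(i,j)$ arising in this way are those for which $j$ is isolated in $\tau$ and the component of $i$ has no vertex strictly between $i$ and $j$. By the first part and left cancellation, $I(\Delta_\tau h')=\tau$ if and only if $I(h')$ contains no such pair. Descending induction on $t$ now shows that a sequence of nonempty star forests is normal exactly when $\tau_t=I(\Delta_{\tau_t}\cdots\Delta_{\tau_r})$ for all $t$. Each $h\neq1$ has exactly one factorization with this property, obtained by dividing on the left by $\Delta_{I(h)}$ and repeating. The element $1$ corresponds to the empty sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
The statement about the basis follows from Proposition \ref{reps} and Lemma \ref{normal}.

Let $\Bbbk$ be a field, and grade the monoid algebra $\Bbbk H$ by length. Let $C_k$ have as a basis the pairs $(\tau,h)$ with $\tau\subseteq I(h)$ and $|\tau|=k$, and let $H$ act by right multiplication on $h$. By Lemmas \ref{inj} and \ref{normal}, $C_k$ is a free right $\Bbbk H$-module on the elements $(\tau,\Delta_\tau)$. These have degree $k$, and there are $S(n+1,n+1-k)$ of them. Order the generators, and for $\tau=\{y_1<\cdots<y_k\}$ define
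$$\partial(\tau,h)=\sum_{s=1}^k(-1)^{s-1}(\tau\setminus\{y_s\},h).$$
For fixed $h$ this is the augmented chain complex of the full simplex on $I(h)$, which is exact unless $h=1$. Thus $0\to C_n\to\cdots\to C_0\to\Bbbk\to0$ is a linear, and therefore minimal, free resolution. Taking Euler characteristics in each degree shows that $\Bbbk H$ has the stated Hilbert series.

Let $B_0$ be the $\Bbbk$-algebra obtained from $\BA$ by setting $\beta=0$, and filter it by weight. By Proposition \ref{reps} and its proof, the $m_h$ form a basis adapted to this filtration, and $m_hm_{h'}$ equals $m_{hh'}$ up to terms of smaller weight. So the associated graded algebra is $\Bbbk H$, and the Hilbert series agree.

In each internal degree $k$, the bar complex of $B_0$ has a finite filtration whose associated graded complex is the degree $k$ part of the bar complex of $\Bbbk H$. The latter has homology only in homological degree $k$. Hence so does the former, with the same dimension. This dimension is $S(n+1,n+1-k)$ for $k\leq n$ and zero for $k>n$. Therefore $B_0$ is Koszul of global dimension $n$.
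\end{proof}

\end{document}
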